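\documentclass[11pt]{amsart}

\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate,microtype}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\title[The number of antisymmetric basis functions]{Sublinear and asymptotically sharp bounds for the number of antisymmetric basis functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
In \cite{Ye}, Ye, Li, Gu, Lu, He and Wang found $dN+1$ continuous antisymmetric functions of $N$ particles in $\R^d$ whose only common zeros are collisions. Such families are the ones which, with symmetric coefficients, approximate every continuous fermionic wave function. Fu asked for their least size $c(N,d)$. We prove that $c(N,d)=o(N)$ in every fixed dimension. For fixed $N$ we determine this number up to a logarithmic error: it is $\lfloor N/2\rfloor d+O(\log d)$.
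\end{abstract}

\maketitle

\section{Introduction}

Let $F_N(\R^d)\subset(\R^d)^N$ be the space of $N$-tuples of distinct points, where $N\geq2$, and call the remaining tuples collisions. A function on $(\R^d)^N$ is antisymmetric if permuting its arguments by $\sigma\in\Sigma_N$ multiplies it by the sign of $\sigma$. It then vanishes at every collision. Following \cite{Fu1}, a \emph{signature encoder} of dimension $c$ is a continuous antisymmetric map $\eta\colon(\R^d)^N\to\R^c$ which vanishes nowhere else. We write $c(N,d)$ for the least dimension of a signature encoder. These maps are used in the design of neural network wave functions because of the following result of \cite{Fu2}.

\begin{theorem}[Fu]\label{thmFu}
Let $\eta=(\eta_1,\ldots,\eta_c)$ be a signature encoder. Every continuous antisymmetric function is a limit, uniformly on compact sets, of sums $\sum_k\phi_k\eta_k$ in which the $\phi_k$ are continuous and symmetric.
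\end{theorem}

The converse also holds (Lemma \ref{lemEquiv}), so $c(N,d)$ is the number of real antisymmetric basis functions which such an approximation scheme needs. The real and complex Vandermonde determinants show that $c(N,1)=1$ and $c(N,2)=2$. In higher dimensions one can project the particles to several lines and take the Vandermonde determinant on each of them. Chen and Lu obtained $c(N,d)=O(dN^2)$ in this way in \cite{CL}, and the number of lines was reduced in \cite{Ye}.

\begin{theorem}[Ye--Li--Gu--Lu--He--Wang]
For all $N$ and $d$ we have $c(N,d)\leq dN+1$.
\end{theorem}

The problem of finding the minimal dimension was posed in \cite{Fu1}, and \cite{Fu2} records the bound above, which is linear in $N$, as the best one available for $d\geq3$. Our first theorem says that linear growth is not necessary in any dimension.

\begin{theorem}\label{mainN}
For every fixed $d$ we have $c(N,d)/N\to0$ as $N\to\infty$.
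\end{theorem}

Our second theorem solves the problem up to a logarithmic error when the number of particles is fixed instead.

\begin{theorem}\label{maind}
Let $N,d\geq2$ and $m=\lfloor N/2\rfloor$. Then
\[md-m^22^{m+1}\log_2d\;\leq\;c(N,d)\;\leq\;m(d-1)+2.\]
For even $N$ the upper bound can be lowered to $m(d-1)+1$.
\end{theorem}

In particular $c(N,3)\leq N+1$ for every $N$. The ratio $c(N,d)/dN$ tends to $1/2$ if we let first $d$ and then $N$ go to infinity, so the coefficient $1/2$ is optimal among bounds which hold for all $N$ and $d$. In the other order the limit is $0$. We do not determine the exact order of growth in $N$ for fixed $d$. Our encoders come from obstruction theory, and we do not claim that they are Slater determinants or that they can be evaluated quickly. Approximation in Sobolev norms is a different problem, for which we refer to Carleo and Rossi \cite{CR}.

The proofs study the Euler class of the sign line bundle in stable cohomotopy. This class dies after inverting $2$, so it can be tested on covers of odd degree, where the particles come in pairs. This gives the upper bound in Theorem \ref{maind}. For Theorem \ref{mainN} we show that a power of the class, depending only on $d$, is divisible by $2$ in complex cobordism. We then apply the nilpotence theorem of Devinatz, Hopkins and Smith \cite{DHS} in the form of a vanishing curve. Burklund's bound on torsion in the stable stems \cite{Bu} is an earlier example of a sublinear estimate which rests on nilpotence. The lower bound uses Morava $E$-theory of height $m$. It follows the strategy of Davis' non-immersion theorem \cite{Da}, which contains a sharper form of the Euler class calculation needed when $m=2$.

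\subsection{Organization}

Section \ref{secEuler} translates the problem into one about stable Euler classes. Section \ref{secPairs} contains the upper bound in Theorem \ref{maind}, and Section \ref{secSub} refines that argument to give Theorem \ref{mainN}. The lower bound is proved in Section \ref{secLower}.

\section{Signature encoders and stable Euler classes}\label{secEuler}

In this section we explain how the vanishing of a stable cohomotopy class produces a signature encoder. Let $C_N(\R^d)=F_N(\R^d)/\Sigma_N$ and let $L$ be the real line bundle on it associated to the sign representation. We write $cL$ for the sum of $c$ copies of $L$. Its sections are the antisymmetric maps $F_N(\R^d)\to\R^c$.

\begin{lemma}\label{lemEquiv}
The following are equivalent.
\begin{enumerate}[(i)]
\item The bundle $cL$ has a nowhere zero section.
\item There is a signature encoder of dimension $c$.
\item There are real continuous antisymmetric functions $\eta_1,\ldots,\eta_c$ for which the conclusion of Theorem \ref{thmFu} holds.
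\end{enumerate}
\end{lemma}

\begin{proof}
Given a nowhere zero section, normalize it to have length one and multiply it by the least distance between two of the particles. The result extends continuously by zero over the collisions. Thus (i) implies (ii), and the converse follows by restriction.

Theorem \ref{thmFu} says that (ii) implies (iii). For a direct argument, given $\psi$ put $\phi_k=\psi\eta_k/(|\eta|^2+\epsilon)$. The error $\epsilon|\psi|/(|\eta|^2+\epsilon)$ decreases pointwise to zero with $\epsilon$, and Dini's theorem applies. Finally, at any point of $F_N(\R^d)$ the Vandermonde determinant of a generic projection to a line is non-zero. The functions in (iii) approximate it, so they cannot all vanish at that point.
\end{proof}

It follows that $c(N,d)$ is non-decreasing in $d$. By \cite[Theorem 3.13]{BZ}, the space $F_N(\R^d)$ equivariantly deformation retracts onto a finite free $\Sigma_N$-CW complex $\cF$ of dimension $(d-1)(N-1)$. We may therefore replace $C_N(\R^d)$ by $\cF/\Sigma_N$.

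For the rest of this section, $X$ is any finite connected CW complex and $L$ is a real line bundle on it. For a spectrum $E$, put
\[E^i(X;k)=[X^{-kL},\Sigma^iE],\]
where $X^{-kL}$ is the Thom spectrum. When $E$ is the sphere spectrum $\Sph$ we write $\pi^i(X;k)$. The latter groups form a bigraded ring, and the groups $E^i(X;k)$ form a module over it, naturally in $E$. The zero section defines the Euler class $a\in\pi^0(X;1)$ of $L$. The Euler class of $kL$ is $a^k$, and it vanishes if $kL$ has a nowhere zero section. If $E$ is a complex oriented ring spectrum, the Thom isomorphism $E^0(X;2k)\cong E^{2k}(X)$ sends the image of $a^{2k}$ to $c_1(L\otimes\C)^k$. A reference for Euler classes and transfers in this setting is Part II of \cite{CJ}.

A finite cover $p$ has a transfer $p_!$ which satisfies $p_!p^*u=p_!(1)u$. Taking $p$ to be the sphere bundle of $L$, we define
\[z(L)=2-p_!(1)\in\pi^0(X).\]
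This class makes sense over infinite complexes as well. It is natural under pullback and it is zero if $L$ is trivial. The next lemma is the usual transfer argument.

\begin{lemma}\label{lemTransfer}
We have $2a=z(L)a$, and $a$ is annihilated by a power of $2$. If $k\geq1$ and $a^k$ vanishes on a cover of $X$ of odd degree, then $a^k=0$.
\end{lemma}

\begin{proof}
Let $p$ be a cover of degree $n$ and suppose that $p^*u=0$. Then $nu=zu$ for $z=n-p_!(1)$. The class $z$ restricts to zero at a point, so it is nilpotent because $X$ is finite and connected. Hence a power of $n$ annihilates $u$. Since $L$ becomes trivial on its sphere bundle, this gives the first sentence of the lemma. In the second sentence, $a^k$ is annihilated both by an odd number and by a power of $2$.
\end{proof}

Euler classes are defined for any fibration $\Phi\to X$. The fiberwise unreduced suspension $S_X\Phi$ has two sections. Using one as the base point, the other determines a fiberwise stable homotopy class $\gamma(\Phi)$ of maps $X\times S^0\to S_X\Phi$. For the sphere bundle $S(kL)$ this is $a^k$. The suspension of a fiberwise join is the fiberwise smash product of the suspensions, compatibly with the sections, so $\gamma(\Phi*\Phi')=\gamma(\Phi)\wedge\gamma(\Phi')$. We use the following result from Section 3 of \cite{KW}, which goes back to work of Larmore.

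\begin{theorem}[Klein--Williams]\label{thmKW}
Suppose that the fibers of $\Phi\to X$ are $n$-connected and that $\dim X\leq2n+1$. If $\gamma(\Phi)=0$, then $\Phi$ has a section.
\end{theorem}

By applying this repeatedly we can leave the metastable range.

\begin{proposition}\label{propSection}
Let $k\geq2$ and $j\geq1$. If $a^k=0$ and $\dim X\leq2^{j-1}(2k-3)$, then $jkL$ has a nowhere zero section.
\end{proposition}

\begin{proof}
Assuming only that $a^k=0$, we show by induction on $j$ that $S(jkL)$ has a section over the skeleton of dimension $2^{j-1}(2k-3)$. The fibers of $S(kL)$ are $(k-2)$-connected, so the case $j=1$ is Theorem \ref{thmKW}.

Suppose that $S(jkL)$ has a section over the $n$-skeleton, where $n\geq1$. Replace the inclusion of this skeleton by a fibration $\Phi\to X$. Its fibers are $(n-1)$-connected, and the section gives a map $\Phi\to S(jkL)$ over $X$. The join $\Phi*S(kL)$ has $(n+k-1)$-connected fibers, and its Euler class is $\gamma(\Phi)\wedge a^k=0$. By Theorem \ref{thmKW} it has a section over the $2n$-skeleton. Composing this with
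\[\Phi*S(kL)\longrightarrow S(jkL)*S(kL)=S((j+1)kL)\]
completes the induction.
\end{proof}

\section{Encoders from pairs of particles}\label{secPairs}

In this section we prove the upper bound in Theorem \ref{maind}. From now on $m=\lfloor N/2\rfloor$. Let $H=\Sigma_2\wr\Sigma_m\subset\Sigma_N$ be the stabilizer of the set of pairs $\{1,2\},\ldots,\{2m-1,2m\}$. Its index $N!/(2^mm!)$ is the product of the odd numbers up to $N$, and so is odd. On the corresponding cover we can use Hopf's nonsingular map, the multiplication of real polynomials.

\begin{proposition}\label{propUpper}
Let $d\geq2$. Then $c(N,d)\leq m(d-1)+1$ if $N$ is even, and $c(N,d)\leq m(d-1)+2$ if $N$ is odd.
\end{proposition}

\begin{proof}
Put $k=m(d-1)+1$. Identify $\R^d$ and $\R^k$ with the spaces of real polynomials in one variable of degree less than $d$ and less than $k$, respectively. The map
\[F_N(\R^d)\longrightarrow\R^k,\qquad(r_1,\ldots,r_N)\longmapsto\prod_{i=1}^m(r_{2i-1}-r_{2i})\]
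has no zeros. Swapping the two members of a pair changes its sign. Exchanging two pairs is an even permutation and does not change it. It is therefore a nowhere zero section of $kL$ over $F_N(\R^d)/H$. Lemma \ref{lemTransfer} now gives $a^k=0$ on $\cF/\Sigma_N$.

If $N=2m$, this complex has dimension $(2m-1)(d-1)\leq2k-3$, and we apply Proposition \ref{propSection} with $j=1$. If $N=2m+1$, it has dimension $2m(d-1)\leq2(k+1)-3$, and we do the same with $k+1$ in place of $k$.
\end{proof}

\section{Sublinear growth in the number of particles}\label{secSub}

In this section we prove Theorem \ref{mainN}. By monotonicity we may assume that $d\geq3$ is odd. The reduced integral homology of $Y=\R P^{d-1}$ is then a finite $2$-group, so some power $q=2^b$ with $b\geq1$ annihilates the identity map of $\Sigma^\infty Y$. The number $q$ depends only on $d$.

Let $P$ be a Sylow $2$-subgroup of $\Sigma_m$ and put $X'=\cF/(\Sigma_2\wr P)$. This is a cover of $\cF/\Sigma_N$ of odd degree. Recording the lines spanned by the vectors $r_{2i-1}-r_{2i}$ gives a $P$-equivariant map $\cF/(\Sigma_2)^m\to Y^m$. As $P$ acts freely on its source, we obtain a map to the Borel construction
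\[f\colon X'\longrightarrow(Y^m)_{hP}.\]
Let $\lambda$ be the tautological line bundle on $Y$, and $\lambda_i$ its pullback from the $i$th factor of $Y^m$. The group $P$ acts on $\lambda_1\otimes\cdots\otimes\lambda_m$ by permuting the factors, which defines a line bundle $\Lambda$ on $(Y^m)_{hP}$. The tensor $\bigotimes_i(r_{2i-1}-r_{2i})$ trivializes the pullback of $\Lambda$ to $\cF$ and transforms under $\Sigma_2\wr P$ by the sign character. Hence $f^*\Lambda\cong L$.

We draw two consequences from this description of $L$. The first uses a bundle of bounded order, in the spirit of \cite{CCKN}.

\begin{lemma}\label{lemMU}
The class $x=c_1(L\otimes\C)\in MU^2(X')$ satisfies $x^q\in2\cdot MU^{2q}(X')$.
\end{lemma}

\begin{proof}
Consider the $m$-fold cover $(Y^m\times\{1,\ldots,m\})_{hP}\to(Y^m)_{hP}$. Its total space maps to $Y$ by $(y,i)\mapsto y_i$. Let $\xi$ be the direct image along this cover of the pullback of $\lambda\otimes\C$, and let $\xi_0$ be the direct image of the trivial complex line bundle. Thus $\xi$ comes from $\bigoplus_i\lambda_i\otimes\C$ and $\xi_0$ comes from the permutation representation of $P$. It follows that $\det\xi\cong\Lambda\otimes\det\xi_0$.

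The class $v=f^*(\xi-\xi_0)\in\widetilde K(X')$ therefore has determinant $L\otimes\C$. Since $q$ annihilates $\widetilde K(Y)$ and direct images are additive, $qv=0$. The Conner--Floyd Chern classes of $v$ then satisfy
\[\Big(1+\sum_{i\geq1}c_i(v)\tau^i\Big)^q=1,\]
where $\tau$ is a formal variable. In the commutative $\F_2$-algebra $MU^{\rm even}(X')/2$ the $q$th power map is additive, so $c_i(v)^q=0$ there for all $i\geq1$. The first Chern class of the determinant is an element of $MU^*(BU)=MU^*[[c_1,c_2,\ldots]]$ without constant term. As $X'$ is finite, $x$ is a finite sum of multiples of the $c_i(v)$. Hence $x^q$ vanishes modulo $2$.
\end{proof}

\begin{lemma}\label{lemOrder}
On $X'$ we have $2^ta=0$ for $t=b+\lfloor\log_2m\rfloor+1$.
\end{lemma}

\begin{proof}
For a spectrum $Z$ let $D_2Z=(Z\wedge Z)_{h\Sigma_2}$, with projection $\iota\colon Z\wedge Z\to D_2Z$ and transfer ${\rm tr}\colon D_2Z\to Z\wedge Z$. The formula for the extended power of a sum of maps \cite[II.1]{BMMS} gives
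\[D_2(l\cdot{\rm id})=l\cdot{\rm id}+\binom l2\,\iota\circ{\rm tr}.\]
Suppose that $n$ annihilates the identity of $Z$, and hence that of $Z\wedge Z$. Taking $l=2n$, we find that $2n$ annihilates the identity of $D_2Z$.

Let $B$ be a retract of a space $U$, so that $\Sigma^\infty U_+\simeq\Sigma^\infty B_+\vee Z$ with $Z=\Sigma^\infty(U/B)$. Say that $(U,B)$ has exponent $n$ if $n$ annihilates the identity of $Z$. If two such pairs have exponent $n$, then so does $(U\times U',B\times B')$, by expanding the smash product. Moreover,
\[D_2(\Sigma^\infty B_+\vee Z)\simeq D_2(\Sigma^\infty B_+)\vee(B_+\wedge Z)\vee D_2Z,\]
so $((U^2)_{h\Sigma_2},(B^2)_{h\Sigma_2})$ has exponent $2n$. The pair $(Y,{\rm pt})$ has exponent $2^b$, and $P$ is a product of iterated wreath products of $\Sigma_2$ of depth at most $\lfloor\log_2m\rfloor$. Thus $((Y^m)_{hP},BP)$ has exponent $2^{t-1}$.

Permutations act trivially on a tensor power of a line, so $\Lambda$ is trivial over $BP$. Consequently $z(\Lambda)$ comes from the quotient $(Y^m)_{hP}/BP$ and is annihilated by $2^{t-1}$. By Lemma \ref{lemTransfer}, $2^ta=2^{t-1}f^*z(\Lambda)\,a=0$.
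\end{proof}

To pass from complex cobordism to stable cohomotopy we localize at $2$. This loses nothing, since the positive powers of $a$ are $2$-primary torsion. Let $I$ be the fiber of the unit $\Sph\to MU$. An element of $\pi_*(Z)$ has Adams--Novikov filtration at least $s$ if it lifts to $\pi_*(I^{\wedge s}\wedge Z)$. The following form of the nilpotence theorem is due to Hopkins and Smith. A proof is given in \cite{Ma}; see also Appendix B of \cite{BHS}.

\begin{theorem}[Hopkins--Smith]\label{thmHS}
There is a function $g$ with $g(D)=o(D)$ which has the following property. If $Z$ is a connective $2$-local spectrum and $i\leq D$, then every element of $\pi_i(Z)$ of Adams--Novikov filtration at least $g(D)$ is zero.
\end{theorem}

We take $g$ to be the least such integer-valued function, which is positive and non-decreasing.

\begin{proposition}\label{propNilp}
Let $X$ be a finite connected complex of dimension at most $D$ with a real line bundle $L$, and let $q,t\geq1$. Suppose that $c_1(L\otimes\C)^q\in2\cdot MU^{2q}(X)$ and that $2^ta=0$. Then $a^{k+1}=0$ for $k=4q(g(D)+t)$.
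\end{proposition}

\begin{proof}
Say that $a^n$ kills a spectrum $E$ if it acts as zero on all of the groups $E^i(X;l)$. Given a cofiber sequence $E'\to E\to E''$ such that $a^{n'}$ kills $E'$ and $a^{n''}$ kills $E''$, the long exact sequence shows that $a^{n'+n''}$ kills $E$.

The image of $a^{4q}$ in $MU^0(X;4q)$ corresponds to $c_1(L\otimes\C)^{2q}$, so it is divisible by $4$. The identity of the Moore spectrum $\Sph/2$ has order $4$. Hence $a^{4q}$ kills the $MU$-module $MU\wedge Z\wedge\Sph/2$ for every spectrum $Z$.

Put $s=g(D)$ and let $Q$ be the cofiber of $I^{\wedge s}\to\Sph$. It has a filtration with $s$ layers, namely $MU\wedge I^{\wedge i}$ for $0\leq i<s$. The Moore spectrum $\Sph/2^t$ has a filtration with $t$ layers $\Sph/2$. The product filtration on $Q\wedge\Sph/2^t$ has $s+t-1$ layers, each of which is a finite wedge of spectra $MU\wedge I^{\wedge i}\wedge\Sph/2$. Each layer is killed by $a^{4q}$, so $Q\wedge\Sph/2^t$ is killed by $a^k$.

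Let $W=X^{-kL}$. We have shown in particular that the composite
\[W\overset{a^k}{\longrightarrow}\Sph\longrightarrow\Sph/2^t\longrightarrow Q\wedge\Sph/2^t\]
is null. The map $W\to\Sph/2^t$ therefore lifts to $I^{\wedge s}\wedge\Sph/2^t$. In other words, it has filtration at least $s$ as an element of $\pi_D(\Sigma^DW^\vee\wedge\Sph/2^t)$, where $W^\vee$ is the Spanier--Whitehead dual. The cells of $W$ have dimension at most $D$, so this spectrum is connective, and the element is zero by Theorem \ref{thmHS}. Thus $a^k=2^tu$ for some $u$, and $a^{k+1}=u\cdot2^ta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainN}]
Put $D=(d-1)(N-1)$. By Lemmas \ref{lemMU} and \ref{lemOrder} and Proposition \ref{propNilp}, the class $a^{\nu}$ vanishes on $X'$ for
\begin{equation}\label{eqNu}
\nu=4q\big(g(D)+b+\lfloor\log_2m\rfloor+1\big)+1.
\end{equation}
By Lemma \ref{lemTransfer} it vanishes on $\cF/\Sigma_N$ too. Since $q$ and $b$ do not depend on $N$, we have $\nu=o(D)$ as $N\to\infty$.

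Fix $j\geq1$ and put $k=\lceil D/2^{j-1}\rceil$. For large $N$ we have $k\geq\max(\nu,3)$. Then $a^k=0$ and $D\leq2^{j-1}(2k-3)$, so Proposition \ref{propSection} and Lemma \ref{lemEquiv} give $c(N,d)\leq jk$. It follows that
\[\limsup_{N\to\infty}\frac{c(N,d)}{N}\leq\frac{j(d-1)}{2^{j-1}}.\]
The right-hand side tends to zero as $j\to\infty$.
\end{proof}

\section{A lower bound in high dimensions}\label{secLower}

In this section we finish the proof of Theorem \ref{maind}. Assume that $m\geq2$ and $d\geq2$, and put $e=\lfloor d/2\rfloor$ and $M=(\R P^{2e-1})^m$. Choose $m$ disjoint round spheres of dimension $2e-1$ in $\R^d$ and place a pair of antipodal particles on each of them. If $N$ is odd, add one stationary particle away from the spheres. This defines a map $M\to C_N(\R^d)$, under which $L$ pulls back to the tensor product of the $m$ tautological line bundles. We will show that a high power of the Euler class of this bundle is non-zero.

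Let $E$ be Morava $E$-theory of height $m$ at the prime $2$, with a complex orientation in degree zero. Let $V=(\Z/2)^m$, so that $M\subset BV=(\R P^\infty)^m$. The $E$-cohomology of $BV$ is concentrated in even degrees, and
\[R=E^0(BV)=E^0[[x_1,\ldots,x_m]]/([2](x_1),\ldots,[2](x_m))\]
is a finitely generated free $E^0$-module; see \cite[Section 5]{HKR}. Each character $\chi$ of $V$ has a first Chern class $x_\chi\in R$, which is the formal group sum of a subset of the $x_i$. Let $y$ be the formal group sum of all of the $x_i$, so that $y$ restricts to $c_1(L\otimes\C)$ on $M$. Let $\delta$ be the product of the $x_\chi$ over the $2^m-1$ non-trivial characters.

Divide the series $[2](\tau)$ by the monic polynomial $\prod_\chi(\tau-x_\chi)$ of degree $2^m$, and let $J\subset R$ be the ideal generated by the coefficients of the remainder. The quotient $A=R/J$ is Drinfeld's ring of full level $2$ structures. We need the following case of \cite[Proposition 4.3]{Dr}; see also \cite[Section 7]{St}.

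\begin{theorem}[Drinfeld]
The ring $A$ is a regular local ring of dimension $m$, and $x_1,\ldots,x_m$ generate its maximal ideal $\mathfrak m$.
\end{theorem}

The order of a non-zero element of $A$ is the largest $n$ such that it lies in $\mathfrak m^n$. Orders add under multiplication because $A$ is regular. For non-trivial $\chi$, the element $x_\chi$ is congruent modulo $\mathfrak m^2$ to a non-empty sum of distinct $x_i$, so it has order one. Over $A$ the series $[2](\tau)$ is a multiple of $\prod_\chi(\tau-x_\chi)$. Both have Weierstrass degree $2^m$, so their ratio is a unit. Comparing linear terms shows that $2$ is a unit multiple of $\delta$. Hence $2$ and $\delta$ both have order $2^m-1$.

\begin{lemma}\label{lemKernel}
If $u\in R$ restricts to zero in $E^0(M)$, then $\delta^mu\in(x_1^e,\ldots,x_m^e)$.
\end{lemma}

\begin{proof}
We first check that $\delta J=0$. The remainder defining $J$ has degree less than $2^m$ and vanishes at each of the $2^m$ elements $x_\chi$. The difference $x_\chi-x_{\chi'}$ is a unit multiple of $x_{\chi\chi'}$, so for $\chi\neq\chi'$ it is invertible in $R[1/\delta]$. The remainder is therefore zero over $R[1/\delta]$, and every element of $J$ is annihilated by a power of $\delta$. The ring $R$ is reduced: it embeds in $R[1/2]$, which is \'etale over $E^0[1/2]$ because it is the ring of functions on a finite flat group scheme of invertible order. Hence $\delta J=0$.

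Multiplication by $\delta$ thus factors through $R$-linear maps $R\to A\to R$. Let $H_p$ be the Koszul homology of $R$ with respect to $x_1^e,\ldots,x_m^e$. This sequence is regular on $A$, so $\delta H_p=0$ for $p>0$.

Let $W_i$ be the sum of $e$ copies of the $i$th coordinate complex character of $V$. Then $M\simeq(\prod_iS(W_i))_{hV}$. Stably, $S(W_i)_+$ is the fiber of $S^0\to S^{W_i}$. Smashing these fiber sequences together and taking homotopy orbits gives a finite filtration of $\Sigma^\infty M_+$. Its $p$th layer is the $p$-fold desuspension of the wedge of the Thom spectra over $BV$ of the sums of $p$ distinct $W_i$. By the Thom isomorphism, the resulting spectral sequence of $R$-modules begins with the Koszul complex, and it converges to $E^*(M)$. Its edge map is the restriction
\[H_0=R/(x_1^e,\ldots,x_m^e)\longrightarrow E^0(M).\]
The kernel of this map is filtered by the images of the differentials of lengths $2,\ldots,m$, which are subquotients of $H_2,\ldots,H_m$. It is therefore annihilated by $\delta^m$.
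\end{proof}

We also need an identity for polynomials with integer coefficients. For a multi-index $\alpha$ with $|\alpha|=T$, we write $\binom T\alpha$ for the multinomial coefficient.

\begin{lemma}\label{lemPoly}
Let $j\geq0$ and suppose that $T=m(e-1)-j$ is at least $j$. If $\alpha\in\{0,\ldots,e-1\}^m$ and $|\alpha|=T$, then in $\Z[z_1,\ldots,z_m]$ we have
\[\binom T\alpha z^\alpha\in\big(z_1^e,\ldots,z_m^e,(z_1+\cdots+z_m)^{T-j}\big).\]
\end{lemma}

\begin{proof}
Write $\sigma=z_1+\cdots+z_m$. For an integer-valued polynomial $h$ in $m$ variables, put
\[\Theta(h)=\sum_{|\beta|=T}h(\beta)\binom T\beta z^\beta.\]
If $h(\beta)=\prod_i\binom{\beta_i}{\gamma_i}$ with $|\gamma|\leq T$, then $\Theta(h)$ is obtained by applying the operator $z^\gamma\partial^\gamma/\gamma!$ to $\sigma^T$. It is therefore an integer multiple of $z^\gamma\sigma^{T-|\gamma|}$. Every integer-valued polynomial of total degree at most $j$ is an integral combination of such products with $|\gamma|\leq j$. So $\Theta$ sends it to a multiple of $\sigma^{T-j}$.

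We apply this to
\[h(\beta)=\prod_{i=1}^m\binom{e-1-\beta_i}{e-1-\alpha_i},\]
which has total degree $j$. Modulo the $z_i^e$, only terms with all $\beta_i\leq e-1$ remain. For these, $h(\beta)\neq0$ forces $\beta_i\leq\alpha_i$ for all $i$, and hence $\beta=\alpha$. Since $h(\alpha)=1$, the lemma follows.
\end{proof}

\begin{proposition}\label{propHeight}
Put $\ell=\lfloor\log_2e\rfloor$ and $j=m(2^m-1)(\ell+1)$, and suppose that $j\leq e-1$. Then $y^{m(e-1)-2j}$ is non-zero in $E^0(M)$.
\end{proposition}

\begin{proof}
Put $T=m(e-1)-j$, which is at least $j$ because $m\geq2$. The formal group sum can be written as $y=\sum_iu_ix_i$ with $u_i\equiv1$ modulo $(x_1,\ldots,x_m)$. The elements $z_i=u_ix_i$ again form a regular system of parameters of $A$, and $y=z_1+\cdots+z_m$. Let
\[\mathfrak a=(z_1^e,\ldots,z_m^e)=(x_1^e,\ldots,x_m^e)\subset A.\]

Suppose that $y^{T-j}$ vanishes on $M$. Then $\delta^my^{T-j}\in\mathfrak a$ by Lemma \ref{lemKernel}. Hence $\delta^m\binom T\alpha z^\alpha\in\mathfrak a$ for every $\alpha$ as in Lemma \ref{lemPoly}. By Legendre's formula, the $2$-adic valuation of $\binom T\alpha$ is at most the total number of ones in the binary expansions of the $\alpha_i$. As $\alpha_i<e$, this is at most $m\ell$. Odd integers are units in $A$, so the element $w=2^{m\ell}\delta^m$ satisfies $wz^\alpha\in\mathfrak a$ for all of these $\alpha$.

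The order of $w$ is exactly $j$. We can thus write $w=\sum_{|\gamma|=j}w_\gamma z^\gamma$ with $w_\gamma\in A$, where some coefficient $w_\beta$ is a unit. Choose $\alpha_i=e-1-\beta_i$. These numbers are non-negative since $j\leq e-1$, and their sum is $T$. Every $\gamma\neq\beta$ in the sum has $\gamma_i>\beta_i$ for some $i$, and then $z^{\gamma+\alpha}\in\mathfrak a$. We conclude that $(z_1\cdots z_m)^{e-1}\in(z_1^e,\ldots,z_m^e)$. This is impossible for a regular sequence in the maximal ideal of a Noetherian local ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maind}]
The upper bounds are Proposition \ref{propUpper}. If $m=1$, moving one antipodal pair of particles turns an encoder of dimension $c$ into an odd map $S^{d-1}\to\R^c\setminus\{0\}$. So $c(N,d)\geq d$ by the Borsuk--Ulam theorem.

Let $m\geq2$ and take $j$ as in Proposition \ref{propHeight}. We claim that
\[c(N,d)\geq md-m(2j+3).\]
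If $j\geq e$, then $d\leq2j+1$ and the right-hand side is negative. Otherwise, put $k=m(e-1)-2j$. By Proposition \ref{propHeight} the Euler class of $2kL=k(L\otimes\C)$ is non-zero on $M$, so every section of $2kL$ over $C_N(\R^d)$ has a zero. Using $2e\geq d-1$ and $m\geq2$, we get
\[c(N,d)>2m(e-1)-4j\geq m(d-3)-2mj,\]
which proves the claim. Finally, $\ell+1\leq\log_2d$, and therefore
\[m(2j+3)\leq2m^2(2^m-1)\log_2d+3m\leq m^22^{m+1}\log_2d.\qedhere\]
\end{proof}

Both proofs give slightly more than we have stated.

\begin{remark}
Adding a particle far away from the others preserves $L$, so $c(N,d)$ is non-decreasing in $N$. We may therefore apply Theorem \ref{maind} to the smaller of $\lfloor N/2\rfloor$ and $\lfloor\log_2d-3\log_2\log_2d\rfloor$ pairs. This gives
\[c(N,d)\geq(1-o(1))\,d\,\min(\lfloor N/2\rfloor,\log_2d)\]
as $d\to\infty$, uniformly in $N$.
\end{remark}

\begin{remark}
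If we apply Proposition \ref{propSection} directly to the exponent \eqref{eqNu}, we find that
\[c(N,d)=O\big((g(dN)+\log N)\log N\big)\]
for fixed $d$. Any power saving in Theorem \ref{thmHS} would thus give a power saving in Theorem \ref{mainN}.
\end{remark}

\end{document}
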